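\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\kdoat}{\textsc{$k$-doat}\xspace}

\title{Tight Query Bounds for Diameter-Reducing Shortcuts in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The metric \emph{$k$-Diameter-Optimally Augmenting Tree Problem} asks for $k$ new edges that minimize the diameter of an $n$-vertex tree, where edge costs form a metric that can only be accessed through queries. Bil\`o, Gual\`a, Leucci, and Pep\`e Sciarria proved that, for $3\le k=o(n)$, ratios below $10/9$ require $\Omega(n^2)$ queries on trees with linearly many leaves, whereas trees with very few leaves admit a linear-time approximation scheme if $k=o(\sqrt{\log n})$.

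We replace this dichotomy with a tight bound. On trees with at most $\lambda$ leaves, and for all $3\le k\le n$, the query complexity of any fixed ratio in $(1,4/3)$ is $\Theta(n+(\lambda+k)^2)$. The same holds for any fixed ratio in $(1,2)$ once $k$ exceeds a constant. The upper bound is deterministic, and the lower bound allows randomization. We also give a linear-time approximation scheme for $k=2$ on all trees, and we extend the scheme for paths to $k\le \log n/(9\log\log n)$. Under the Exponential Time Hypothesis, this range is optimal up to a factor of $O(\log\log n)$.
\end{abstract}

\keywords{Tree diameter augmentation \and Query complexity \and Approximation schemes \and Emulators}

\section{Introduction}

An instance of the metric \emph{$k$-Diameter-Optimally Augmenting Tree Problem} (\kdoat) is a tree $T$ on $n$ vertices, together with a symmetric non-negative cost function $c$ on pairs of vertices that obeys the triangle inequality. A solution is a set $S$ of at most $k$ additional edges, called \emph{shortcuts}. Its value is the diameter $\diam(T+S)$, where each edge $(u,v)$ has length $c(u,v)$. We write $d_G$ for distances in a graph $G$, $S^*$ for an optimal solution, and $D^*$ for its value. An algorithm sees the topology of $T$, but it learns a cost $c(u,v)$ only by \emph{querying} a constant-time oracle.

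A single shortcut can be chosen after reading a vanishing fraction of the costs. Following the work of Gro\ss e et al.~\cite{Grosse}, exact $O(n\log n)$-time algorithms were found for paths~\cite{Wang} and for trees~\cite{Bilo}. The latter paper also contains a linear-time approximation scheme.

Larger values of $k$ were studied by Bil\`o, Gual\`a, Leucci, and Pep\`e Sciarria~\cite{BGLP}, whose paper is our starting point. For $3\le k=o(n)$, they showed that ratios below $10/9$ need $\Omega(n^2)$ queries on trees with $\Theta(n)$ leaves. They also gave two linear-time algorithms: a $4$-approximation for $k=O(\sqrt{n/\log n})$, and a $(1+\varepsilon)$-approximation for $k=o(\sqrt{\log n})$ on trees with $O(n^{1/(2k+2)^2})$ leaves. These results leave open the cost of a near-optimal solution on, say, a tree with $\sqrt n$ leaves, or a path with $\log n$ shortcuts.

\paragraph*{Our results.}
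For $2\le\lambda\le n$, let $Q_\sigma(n,\lambda,k)$ be the worst-case number of queries needed to find, with probability at least $2/3$, a $\sigma$-approximate solution on $n$-vertex trees with at most $\lambda$ leaves. Our main result (Theorems~\ref{thm:lower} and~\ref{thm:upper}) is that, for every constant $1<\sigma<2$,
\[
Q_\sigma(n,\lambda,k)=\Theta\big(n+(\lambda+k)^2\big)\qquad\text{for all }\lambda\text{ and all }k_\sigma\le k\le n .
\]
Here $k_\sigma$ depends only on $\sigma$, and $k_\sigma=3$ if $\sigma<4/3$. The upper bound is deterministic and holds for every $k$. Thus, in the stated range, linearly many queries suffice exactly when $\lambda+k=O(\sqrt n)$, and subquadratically many suffice exactly when $\lambda+k=o(n)$. In particular, paths are as hard as general trees when $k=\Theta(n)$.

The upper bound is the harder part. Rounding the endvertices of shortcuts to $O(\lambda+k)$ representatives causes an error on each shortcut, and a shortest path may use $k$ of them. A rounding that is fine enough to absorb these errors takes $\Theta(k^2(\lambda+k)^2)$ queries. We instead refine the rounding only where the metric is sparse. We then prove that, in the dense regions, any solution can be rewired so that the errors do not accumulate, without using any extra shortcut.

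Our query-optimal algorithm ends with an exhaustive search. We prove three further results about running times.
\begin{itemize}
\item A $(1+\varepsilon)$-approximation can be found in linear time if $k\le\frac{\log n}{9\log\log n}$ and $\lambda=O(n^{1/(4k+4)})$ (Theorem~\ref{thm:time}). This widens both ranges of~\cite{BGLP}.
\item On paths, ratios below $4/3$ are $\mathsf{NP}$-hard. Under the Exponential Time Hypothesis (ETH), they cannot be achieved in polynomial time for any range $k\le f(n)$ with $f(n)=\omega(\log n)$ (Theorem~\ref{thm:eth}).
\item For $k=2$, a $(1+\varepsilon)$-approximation can be found in linear time on every tree (Theorem~\ref{thm:two}). Hence the condition $k\ge3$ in the main result is necessary.
\end{itemize}
We do not determine the least possible $k_\sigma$ for $\sigma\ge4/3$, nor do we close the $\log\log n$ gap between the first two items.

\paragraph*{Other related work.}
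The approximability and the parameterized complexity of diameter augmentation in general graphs are studied in~\cite{BGP,Frati}, where hardness is derived from covering problems, as in our Theorem~\ref{thm:eth}. Our rewiring argument borrows two ideas. One is the rake and compress operations of Miller and Reif~\cite{MR}. The other is near-additive emulators: we use the sampling hierarchy of Thorup and Zwick~\cite{TZ}, with a stretch analysis in the style of Elkin and Peleg~\cite{EP}. Emulators with barely more edges than vertices, which is the regime we need, were obtained by Elkin and Matar~\cite{EM}.

\paragraph*{Paper organization.}
Section~\ref{sec:lower} proves the query lower bound. Section~\ref{sec:rewire} proves the rewiring lemma, and Section~\ref{sec:alg} contains the algorithms. The proofs of Theorems~\ref{thm:eth} and~\ref{thm:two} are in the appendix.

\section{Lower bound}\label{sec:lower}

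As in~\cite{BGLP}, we hide a few pairs that every good solution needs.

\begin{lemma}\label{lem:special}
Let $T$ have at most $n$ vertices and at most $\lambda$ leaves, and let $c_0$ be a metric on $V(T)$. Suppose that a random metric $c$ and a random set of \emph{special} pairs satisfy the following: (i) $c$ and $c_0$ agree on non-special pairs; (ii) every $\sigma$-approximate solution for $c$ contains a special pair; (iii) each pair is special with probability at most $\mu$. Then $Q_\sigma(n,\lambda,k)\ge \frac{2}{3\mu}-k$.
\end{lemma}
\begin{proof}
To reach exactly $n$ vertices, append to a leaf a path of copies of that leaf, all at distance $0$ from it. Declare a pair special if the corresponding original pair is. This preserves the hypotheses.

Fix the random bits of an algorithm that makes $Q$ queries, and run it on $c_0$. It queries or outputs at most $Q+k$ pairs. If none of them is special, it behaves identically on $c$ and fails. Hence $(Q+k)\mu\ge2/3$. \qed
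\end{proof}

\begin{lemma}\label{lem:linear}
If $\sigma<2$ and $3\le k\le\sqrt n$, then $Q_\sigma(n,2,k)=\Omega(n)$.
\end{lemma}
\begin{proof}
Take the path $v_1,\dots,v_n$ and $c_0\equiv0$. Choose $i\in\{3,\dots,n-2\}$ uniformly. To define $c$, place $v_{i-1}$ and $v_{i+1}$ at the point $1$ of the real line, and all other vertices at $0$. A pair is special if it meets $\{v_{i-1},v_i,v_{i+1}\}$. The shortcuts $(v_{i-2},v_i)$, $(v_i,v_{i+2})$, $(v_{i-1},v_{i+1})$ give diameter $1$. Without special pairs, $v_i$ stays at distance $2$ from $v_{i-2}$. Apply Lemma~\ref{lem:special} with $\mu=6/(n-4)$. \qed
\end{proof}

The next construction is a variant of the one in~\cite{BGLP}, with a larger gap.

\begin{lemma}\label{lem:three}
If $\sigma<4/3$, $k\ge3$ is a constant, and $\lambda$ is sufficiently large, then $Q_\sigma(n,\lambda,k)=\Omega(\lambda^2)$.
\end{lemma}
\begin{proof}
Let $N=\lfloor(\lambda-k-3)/2\rfloor>2k$. For $i=1,2$, take a star with center $x_i$ and leaves $A_i\cup\{y_i\}$, where $|A_i|=N$. Take two further non-empty vertex sets $Z_1,Z_2$ with $|Z_1|+|Z_2|=k-1$. The tree $T$ consists of the two stars and of \emph{long} edges joining $y_1$ to $y_2$, $y_1$ to all of $Z_2$, and $y_2$ to all of $Z_1$. It has at most $\lambda$ vertices.

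Consider the shortest-path metric of an auxiliary graph formed by the star edges, with length $1$, and all pairs in $Z_1\times A_1$, $A_1\times A_2$, and $A_2\times Z_2$, with length $2$. In this metric the long edges cost $6$, and a cost is odd if and only if exactly one of the two vertices is a center. Obtain $c_0$ by raising the cost of every pair in $A_1\times A_2$ to $4$. Obtain $c$ in the same way, except that one uniformly random special pair $(a_1,a_2)\in A_1\times A_2$ keeps cost $2$. Both are metrics, since a detour from $A_1$ to $A_2$ costs $1+3$ through a center, and at least $2+2$ through any other vertex.

Under $c$, join $a_i$ to all of $Z_i$ for $i=1,2$, and add $(a_1,a_2)$. Every vertex is now within distance $2$ of $a_1$ or $a_2$, so $D^*\le6$. By Lemma~\ref{lem:special} with $\mu=N^{-2}$, it suffices to show that every solution has value at least $8$ under $c_0$.

Suppose that $S$ has value less than $8$, and let $d=d_{T+S}$. By parity, any two non-centers are within distance $6$. Each $A_i$ contains a vertex with no incident shortcut. Therefore $d(x_1,x_2)\le4$, and $d(z,x_i)\le5$ for all $z\in Z_1\cup Z_2$ and $i=1,2$. The corresponding shortest paths avoid the long edges. So $S$ connects the $k+1$ components left by deleting the long edges from $T$, and the resulting graph $R$ is a tree that contains all these shortest paths.

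Fix $z\in Z_1$. Distances dominate costs and have the same parity, so $d(x_1,x_2)=4$, $d(z,x_2)=5$, and $d(z,x_1)\in\{3,5\}$. Let $u_1$ be the vertex of the $x_1$--$x_2$ path of $R$ that is closest to $z$ in $R$. Then $d_R(x_1,u_1)=(d(z,x_1)-1)/2\in\{1,2\}$, and parity excludes $2$. Thus $d_R(x_1,u_1)=1$ and $d_R(z,u_1)=2$, which forces $u_1\in A_1$. Symmetrically, the same path contains some $u_2\in A_2$ with $d_R(x_2,u_2)=1$. Hence $d_R(u_1,u_2)=2<c_0(u_1,u_2)$, a contradiction. \qed
\end{proof}

To handle paths, and ratios up to $2$, we hide an expander of constant size. An algorithm that misses it pays a surcharge on every edge, so it can only use paths with few edges. A spectral argument shows that such paths are almost twice too long.

\begin{lemma}\label{lem:expander}
For every constant $1<\sigma<2$ there is a constant $k_0$ such that $Q_\sigma(n,\lambda,k)=\Omega((\lambda+k)^2)$ whenever $k_0\le k\le n$ and $\lambda+k$ is sufficiently large.
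\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ with $\sigma(1+4\varepsilon)<2-2\varepsilon$, and an even $q\ge4$ with $(4q)^{1-\varepsilon}<q-1$. With probability tending to $1$, a random $q$-regular graph on $t$ vertices has diameter $d=(1+o(1))\log_{q-1}t$~\cite{BF}, and all its adjacency eigenvalues except the largest have absolute value at most $2\sqrt q$~\cite{Friedman}. Let $H$ be such a graph. Asymptotic estimates about $H$ refer to $t\to\infty$, and we fix $t$ as a constant large enough for all of them. For some $\gamma>0$ independent of $t$,
\begin{equation}\label{eq:q}
(4q)^{(1-\varepsilon)d}\le t^{1-\gamma}.
\end{equation}
In particular, balls of radius $(1-\varepsilon)d$ contain $o(t)$ vertices. By Dirac's theorem, $V(H)$ has a cyclic order $h_0,\dots,h_{t-1}$ in which consecutive vertices are at distance at least $(1-\varepsilon)d$.

\smallskip\noindent\emph{The instances.}
Let $k_0=|E(H)|=qt/2$ and $p=k-k_0+t\le n$. The tree $T$ consists of a \emph{backbone} path $v_0,\dots,v_{p-1}$ and of $\min\{\lambda-2,n-p\}$ pendant leaves, spread evenly over $v_0,\dots,v_{t-1}$. It has $n'\ge(\lambda+k)/2-k_0$ vertices and at most $\lambda$ leaves. Project $v_i$ to $\bar v_i=h_{i\bmod t}$, and give each pendant leaf the projection of its neighbor. The vertices with a given projection form a \emph{cloud}, which has size at least $n'/t-2$.

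Let $s=\varepsilon d$, and let $c_0(u,v)=d_H(\bar u,\bar v)+s$ for $u\ne v$. Choose one vertex in each cloud, uniformly and independently. The special pairs are the pairs of chosen vertices, and $c$ is obtained by dropping the term $s$ on them. Both $c$ and $c_0$ are sums of two functions that satisfy the triangle inequality.

Under $c$, place a copy of $H$ on the chosen vertices. Also join each chosen vertex to all backbone vertices of its cloud, except the one that it equals or hangs from. This takes $k_0+p-t=k$ shortcuts and brings every vertex within $2s$ of the chosen vertex of its cloud. Hence $D^*\le(1+4\varepsilon)d$. By Lemma~\ref{lem:special} with $\mu=(n'/t-2)^{-2}$, it remains to rule out a solution $S$ with no special pair and with $\diam(T+S)<(2-2\varepsilon)d$.

\smallskip\noindent\emph{From $S$ to a sparse graph on $V(H)$.}
A backbone edge costs at least $(1-\varepsilon)d$, and it moves the projection by one step in the cyclic order. If a shortest path uses such an edge, the rest of the path costs less than $(1-\varepsilon)d$. So, from a fixed cloud, shortest paths that use a backbone edge reach at most $2(d+1)^2q^{(1-\varepsilon)d}\le t/3$ clouds. Call the other clouds \emph{remote} from the fixed one.

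Any two clouds have a common remote cloud. Therefore the graph $G$ obtained from $T+S$ by deleting the backbone edges is connected. Every edge of $G$ costs at least $s$, and $|E(G)|-|V(G)|\le k-p=k_0-t$.

Call $v_0,\dots,v_{t-1}$ terminals. Repeatedly delete non-terminals of degree $1$ from $G$ and suppress non-terminals of degree $2$. This preserves $|E|-|V|$. If $\nu$ non-terminals and $e$ edges remain, then $3\nu\le2e$ and $e\le\nu+k_0$, so $e\le3k_0$. Projecting these edges gives a simple graph $F$ on $V(H)$ with at most $3qt/2$ edges, whose lengths we measure by $d_H$. By considering remote clouds, at least $2t^2/3$ ordered pairs are joined in $F$ by a walk with at most $2/\varepsilon$ edges and length at most $(2-2\varepsilon)d$.

\smallskip\noindent\emph{Counting walks.}
Let $F_\ell$ be the adjacency matrix of the edges of $F$ of length $\ell$. Let $V_i$ be the set of vertices whose degree in $F$ lies in $[2^i,2^{i+1})$, so that $|V_i|\le3qt/2^i$. Consider the $V_i\times V_j$ block of $F_\ell$, and let $z=2^{(i+j)/2}$. The row and column sums show that its spectral norm is at most $2z$.

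Moreover, $F_\ell$ is entrywise dominated by the $\ell$-th power of the adjacency matrix of $H$. This power is $q^\ell/t$ times the all-ones matrix, plus a matrix of norm at most $(4q)^{\ell/2}$. So the norm of the block is also at most $3q^{\ell+1}/z+(4q)^{\ell/2}$. Use the first bound if $z\le q^{\ell/2}$, and the second one otherwise. Summing over all blocks gives $\|F_\ell\|\le K(4q)^{\ell/2}$, where $1\le K=O(\log^2t)$.

The number of walks with edge lengths $\ell_1,\dots,\ell_j$ is therefore
\[
\mathbf 1^{\mathsf T}F_{\ell_1}\cdots F_{\ell_j}\mathbf 1\le tK^j(4q)^{(\ell_1+\dots+\ell_j)/2}.
\]
By~\eqref{eq:q}, there are at most $((d+1)K)^{2/\varepsilon}\,t^{2-\gamma}=o(t^2)$ walks of the required kind, a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
For every constant $1<\sigma<2$ there is a constant $k_\sigma$, equal to $3$ if $\sigma<4/3$, such that $Q_\sigma(n,\lambda,k)=\Omega(n+(\lambda+k)^2)$ for all $2\le\lambda\le n$ and $k_\sigma\le k\le n$.
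\end{theorem}
\begin{proof}
If $\lambda+k\le\sqrt n$, use Lemma~\ref{lem:linear}. Otherwise, use Lemma~\ref{lem:expander} if $k\ge k_0$, and Lemma~\ref{lem:three} if $3\le k<k_0$ and $\sigma<4/3$. \qed
\end{proof}

\section{Rewiring shortcuts}\label{sec:rewire}

In this section, graphs may have parallel edges and loops, and each edge $e$ has a weight $w(e)$. A graph is \emph{admissible} if $w(e)\ge c(e)$ for every edge. Its distances then dominate $c$. We show that edges confined to few small regions of the metric can be replaced by equally many edges, each carrying a surcharge, at a loss that does not depend on the number of edges.

\begin{lemma}\label{lem:rewire}
There is a constant $\alpha>0$ such that the following holds for all sufficiently small $r>0$, with $\varphi(r)=r^{\alpha/\log\log(1/r)}$. Let $G$ be an admissible graph with $\diam(G)\le D$, where $D>0$, and let $B\subseteq E(G)$. Suppose that the set $U$ of endvertices of $B$ can be partitioned into at most $M=r^{-10}$ classes of $c$-diameter at most $rD$. Then $B$ can be replaced by at most $|B|$ edges $(u,v)$, with $u,v\in U$ and weight $c(u,v)+rD$, so that the resulting diameter is at most $(1+\varphi(r))D$.
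\end{lemma}

Scale so that $D=1$, and put $\eta=r^{1/3}$ and $\rho=r^{2/3}$. We modify $G$ in steps. Throughout, $B$ denotes the current set of \emph{pending} edges. Each step replaces some pending edges by at most as many edges between vertices of $U$. A new edge $(u,v)$ is either pending, with weight $c(u,v)$, or \emph{settled}, with weight $c(u,v)+r$. We are done when no pending edge is left. The \emph{loss} of a step is the increase in the diameter. The total loss will be less than $1$, so we may assume that shortest paths always have length at most $2$.

Let $d_0$ be the distance in the current graph $G-B$. Each pending edge has two \emph{ends}, and we regard the $2|B|$ ends as distinct even if they lie at the same vertex. Two distinct ends are \emph{linked} if their $d_0$-distance is at most $2\eta$. A \emph{run} of a shortest path is a maximal subpath that starts and ends with a pending edge, and in which consecutive pending edges are separated by subpaths of length at most $\eta$. A shortest path has at most $1+2/\eta$ runs.

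\subsection{Forests and chains of pending edges}

Suppose that each edge $e$ of a set $F\subseteq B$ is oriented from a \emph{tail} $e^-$ to a \emph{head} $e^+$. Suppose also that the elements of $F$ are the nodes of a rooted forest with parent function $p$, where $d_0(e^+,p(e)^-)<\infty$. A \emph{climb} is a sequence $e_1,\dots,e_j$ with $e_{i+1}=p(e_i)$. Its length is $\sum_{i\le j}w(e_i)+\sum_{i<j}d_0(e_i^+,e_{i+1}^-)$.

\begin{lemma}\label{lem:forest}
There is a family $\bar F=\{\bar e: e\in F\}$ of edges between ends of $F$, weighted by $c$, with the following property. For each climb $e_1,\dots,e_j$ of length $\ell$, the graph $G-B+\bar F$ has a walk from $e_1^-$ to $e_j^+$ of length at most $\ell+2\rho$ that uses at most $\ell/\rho+3$ edges of $\bar F$. If $e_j$ is a root, there is such a walk of length at most $\ell$ that uses $\bar e_1$ and at most $\ell/\rho$ other edges of $\bar F$.
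\end{lemma}
\begin{proof}
Roots have depth $0$. For the other edges, let
\[
\dep(e)=d_0(e^+,p(e)^-)+w(p(e))+\dep(p(e)).
\]
The \emph{layer} of $e$ is $\lfloor\dep(e)/\rho\rfloor$. Let $\tp(e)$ be the highest ancestor of $e$ in the same layer, possibly $e$ itself, and set $\bar e=(e^-,\tp(e)^+)$.

Follow $\bar e_1$ to $\tp(e_1)^+$, move in $G-B$ to the tail of the parent of $\tp(e_1)$, and repeat until $\tp(e_j)^+$ is reached. By admissibility, this walk has length at most $\ell+\xi$, where $\xi=\dep(e_j)-\dep(\tp(e_j))<\rho$. It uses one edge of $\bar F$ for each layer met by the climb. There are at most $\ell/\rho+2$ such layers. If $e_j$ is a root, there are at most $\ell/\rho+1$ of them, and $\xi=0$.

If $\tp(e_j)\ne e_j$, then $\tp(p(e_j))=\tp(e_j)$. We go back along $\overline{p(e_j)}$ to $p(e_j)^-$, and from there to $e_j^+$ in $G-B$. This adds length at most $\xi$. \qed
\end{proof}

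We will use this lemma to reroute disjoint climbs of a shortest path, each traversed in either direction. At most two climbs per run will incur the additive terms $2\rho$ and $3$. Including the surcharges, the loss is then at most
\begin{equation}\label{eq:loss}
2(1+2/\eta)(2\rho+3r)+2r/\rho=O(\eta).
\end{equation}

\begin{lemma}[Rake]\label{lem:rake}
With loss $O(\eta)$, some pending edges can be replaced by settled ones so that every remaining end is linked to another remaining end.
\end{lemma}
\begin{proof}
Start with $C=B$. While some $e\in C$ has an end that is linked to no other end of $C$, call that end the tail of $e$, and move $e$ from $C$ to a set $F$. When this stops, no tail is linked to another tail or to an end of $C$.

For $e,f\in F$, put $p(e)=f$ if $d_0(e^+,f^-)\le\eta$. There is at most one such $f$, as two such tails would be linked. Also, $f$ was moved strictly after $e$, since $f^-$ is linked to $e^+$. So $p$ defines a forest. Replace $F$ by $\bar F$, and settle all of $\bar F$. This can only decrease $d_0$, so every end of $C$ stays linked to another one.

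In a run, an edge of $F$ entered through its tail can only be preceded by an edge of $F$ left through its head. The edges of $F$ traversed from tail to head therefore form a prefix of the run, and this prefix is a climb. Symmetrically, the other edges of $F$ in the run form a suffix that is a reversed climb. Thus~\eqref{eq:loss} applies. \qed
\end{proof}

From now on, assume that every end is linked to another one, and consider the graph of links on the ends. Call its components of size $2$ \emph{joints}. Let $b$ be the number of ends that lie in components of size at least $3$.

\begin{lemma}[Compress]\label{lem:compress}
With loss $O(\eta)$, the number of pending edges can be reduced to $b/2$.
\end{lemma}
\begin{proof}
Gluing the pending edges at the joints partitions them into $b/2$ open chains and some closed chains. Orient each chain consistently, cut each closed chain at one joint, and let the parent of an edge be its successor. Replace $B$ by $\bar B$. If $e$ is the first edge of an open chain, keep $\bar e$ pending. Settle all other new edges.

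When a run passes from one pending edge to the next, the two ends involved are linked. So either they form a joint, or both are extremities of open chains. A run that meets a closed chain thus stays in it, and consists of at most two climbs. Any other run consists of complete open chains and at most two further climbs. By the last part of Lemma~\ref{lem:forest}, a complete open chain of length $\ell$ causes a loss of at most $r\ell/\rho$, because its edge $\bar e_1$ has no surcharge. Thus~\eqref{eq:loss} applies again. \qed
\end{proof}

\subsection{Replacing all pending edges}

Compression makes little progress if $b$ is large. In that case many ends can share their new edges, which frees part of the budget.

\begin{lemma}\label{lem:cover}
There is a set $P\subseteq U$ with $|P|\le|B|-b/6$ such that every end is within $d_0$-distance $4\eta$ of $P$.
\end{lemma}
\begin{proof}
Take one end from each joint. In each larger component, root a spanning tree at a leaf and classify the ends by their depth modulo $3$. Exactly one end has depth $1$, and it has a child. Hence every end of the component is within two links of each of the three classes. Take the smallest class. In total we take at most $(2|B|-b)/2+b/3$ ends. \qed
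\end{proof}

\begin{lemma}\label{lem:hubs}
If $b\ge6M^2$, then $B$ can be replaced by at most $|B|$ settled edges with loss $O(\eta)$.
\end{lemma}
\begin{proof}
Choose a \emph{hub} in each class of $U$. Join all pairs of hubs, and join each vertex of $P$ to the hub of its class. This takes at most $|P|+M^2\le|B|$ edges. Every former end is now within distance $4\eta+2r$ of a hub. So any two former ends $u,v$ are within distance $c(u,v)+O(\eta)$. On a shortest path, apply this to the first and the last end. \qed
\end{proof}

\begin{lemma}\label{lem:emulator}
If $0<|B|\le b<6M^2$, then $B$ can be replaced by at most $|B|$ settled edges with loss $r^{\Omega(1/\log\log(1/r))}$.
\end{lemma}
\begin{proof}
Here $|P|\le5|B|/6<6M^2$. Put $a_0=1$. Let $a_{i+1}=a_i/1.1$ if $a_i>10^{-4}$, and $a_{i+1}=a_i^{3/2}$ otherwise. Let $h=O(\log\log(1/r))$ be the first index with $a_h\le1/(60M^2)$.

Sample $P=P_0\supseteq\dots\supseteq P_h$ by keeping each vertex of $P_i$ independently with probability $a_{i+1}/a_i$, and set $P_{h+1}=\emptyset$. Each $x\in P_i\setminus P_{i+1}$ sorts the other vertices of $P_i$ by their cost from $x$, breaking ties in a fixed way. It is joined to all of them up to and including the first one in $P_{i+1}$, or to all of them if $P_{i+1}=\emptyset$. The expected number of edges is at most
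\[
|P|\sum_{i<h}(a_i-a_{i+1})\frac{a_i}{a_{i+1}}+(|P|a_h)^2\le(1.1+0.02+0.01)|P|\le|B|.
\]
Indeed, the terms with $a_i>10^{-4}$ telescope, and each other term is at most $\sqrt{a_i}$. Fix an outcome with at most $|B|$ edges, and replace $B$ by these edges, all settled. Let $d'$ be the distance in the new graph.

Let $\theta=\eta^{1/(h+1)}$, which is at most $1/8$ for small $r$, and let $R_i=4\eta\theta^{-i}$. For a former end $u$, choose $u_0\in P$ with $d_0(u,u_0)\le R_0$. Given $u_i\in P_i$, if $c(u_i,P_{i+1})>R_{i+1}$, stop and say that $u$ has \emph{level} $i$ (here $c(\cdot,\emptyset)=\infty$). Otherwise, let $u_{i+1}=u_i$ if $u_i\in P_{i+1}$, and let $u_{i+1}$ be the first vertex of $P_{i+1}$ in the list of $u_i$ if not. Summing a geometric series gives $c(u,u_i)\le d'(u,u_i)\le2R_i$.

Suppose that $u$ has level $i$, that $v$ has level at least $i$, and that $c(u,v)\le R_{i+1}/2$. Then $c(u_i,v_i)\le c(u,v)+4R_i\le R_{i+1}<c(u_i,P_{i+1})$. So $u_i$ and $v_i$ are equal or adjacent, and
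\begin{equation}\label{eq:jump}
d'(u,v)\le c(u,v)+9R_i .
\end{equation}

Let $\pi$ be a shortest path of the old graph. Give each pending edge the smaller of the levels of its ends. For $i=h,\dots,0$, we eliminate the level-$i$ edges from each maximal piece of $\pi$ that has not been rerouted yet. Take the first level-$i$ edge $e$ of the piece. Let $\tau$ be the longest subpath of the piece that starts with $e$, ends with a level-$i$ edge, and has length at most $R_{i+1}/2$. We reroute $\tau$ and continue after it. Here we use that pending edges have weight at most $\eta$, which Step~1 below ensures whenever this lemma is applied; we take it as an additional hypothesis of the lemma.

Both extremities of $\tau$ have level at least $i$, and some end $u$ of $e$ has level exactly $i$. Applying~\eqref{eq:jump} to $u$ and each extremity reroutes $\tau$ with loss at most $18R_i$.

Let $n_i$ be the number of subpaths rerouted at stage $i$. Within a piece, their starting points are more than $R_{i+1}/2-\eta\ge R_{i+1}/4$ apart. Hence $n_i\le1+\sum_{j>i}n_j+8/R_{i+1}$. Put $\Lambda=\sum_in_iR_i$. Since $\sum_{i<j}R_i\le R_j/2$, we obtain
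\[
\Lambda\le2R_h+\Lambda/2+8(h+1)\theta .
\]
As $R_h=4\theta$, the loss is at most $18\Lambda=O(h\theta)=r^{\Omega(1/\log\log(1/r))}$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:rewire}]
Repeat the following round, stopping as soon as no edge is pending.
\begin{enumerate}
\item Replace each pending edge of weight more than $\eta$ by a settled edge with the same endvertices. The loss is at most $2r/\eta$.
\item Apply Lemma~\ref{lem:rake}, which creates no pending edge. Compute $b$ in the resulting graph.
\item If $b\ge6M^2$, finish by Lemma~\ref{lem:hubs}. If $|B|\le b<6M^2$, finish by Lemma~\ref{lem:emulator}. Otherwise apply Lemma~\ref{lem:compress}.
\end{enumerate}
A round that does not finish leaves $b/2<\min\{|B|/2,3M^2\}$ pending edges. So there are $O(\log(1/r))$ rounds, and the total loss is $O(\eta\log(1/r))+r^{\Omega(1/\log\log(1/r))}$. This is at most $\varphi(r)<1$ for a suitable $\alpha$ and all sufficiently small $r$. \qed
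\end{proof}

\section{Approximation algorithms}\label{sec:alg}

Let $0<\varepsilon\le1/4$ and $m=\lambda+3k$, and let $c(T)$ be the total cost of the edges of $T$.

\begin{lemma}\label{lem:weight}
$c(T)\le mD^*$.
\end{lemma}
\begin{proof}
A shortest-path tree $R$ of $T+S^*$ omits at most $k$ edges of $T$. Each of them costs at most $D^*$, by the triangle inequality. A leaf of $R$ is a leaf of $T$ or an endvertex of an omitted edge. So $R$ is covered by at most $\lambda+2k$ paths from its root, each of length at most $D^*$. \qed
\end{proof}

We query the $n-1$ tree edges. Unless $c(T)=0$, which is a trivial case, we scale the costs so that $c(T)=m$. Then $D^*\ge1$. Let $\psi(v)\in[0,2m]$ be the distance traveled by an Euler tour of $T$ before it first visits $v$. A \emph{$\delta$-cell} is a non-empty set of the form $\{v:\lfloor\psi(v)/\delta\rfloor=i\}$. There are at most $2m/\delta+1$ such cells, and each has diameter at most $\delta$ under both $d_T$ and $c$. We fix a \emph{representative} in every cell.

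\subsection{The query-optimal algorithm}

Let $L_0$ be a large integer depending on $\varepsilon$, and let $L_{j+1}=L_j^2$. The cells of \emph{level} $j$ are the $L_j^{-2}$-cells. There are at most $3mL_j^2$ of them, and each splits into at most $L_j^2$ \emph{children} of level $j+1$. To \emph{examine} a pair of cells, possibly equal, is to query the cost between their representatives.

The algorithm refines nearby pairs, as in a well-separated pair decomposition~\cite{CK}, but it gives up where there are too many of them. All cells of level $0$ are \emph{active}, and all their pairs are examined. Then, for $j=0,1,\dots$:
\begin{itemize}
\item An examined pair of level $j$ is \emph{close} if the answer is at most $1/L_j$.
\item An active cell of level $j$ is \emph{crowded} if it is close to at least $m/L_j^7$ cells.
\item The children of active uncrowded cells become active. For each close pair $X,Y$ of uncrowded cells, every child of $X$ is examined with every child of $Y$.
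\end{itemize}
Every active cell is close to itself, so the process ends once $L_j^7\ge m$. The number of pairs examined at level $j+1$ is at most $3mL_j^2\cdot(m/L_j^7)\cdot L_j^4=3m^2/L_j$. The total number of queries is therefore $O(n+L_0^4m^2)$.

The \emph{level} of a pair of vertices $(u,v)$ is the last level $j$ at which their cells are examined together. Let $\hat c(u,v)$ be the answer obtained at that level, plus $2/L_j^2$. Then
\begin{equation}\label{eq:estimate}
c(u,v)\le\hat c(u,v)\le c(u,v)+4/L_j^2 .
\end{equation}
With no further queries, the algorithm returns a solution that is optimal when shortcuts cost $\hat c$ and tree edges have their true costs.

Call a pair of vertices \emph{critical} if their cells are close at the level of the pair. One of these two cells is then crowded. Put $r_j=8/L_j$.

\begin{lemma}\label{lem:estimates}
If $L_0$ is large enough, the following hold.
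\begin{enumerate}
\item[(i)] If $(u,v)$ is not critical, then $\hat c(u,v)\le(1+r_0)c(u,v)$.
\item[(ii)] If $u$ and $v$ lie in active cells of level $j$, then $\hat c(u,v)\le(1+r_0)c(u,v)+r_j$.
\item[(iii)] The vertices of the critical pairs of level $j$ can be partitioned into at most $r_j^{-10}$ classes of $c$-diameter at most $r_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-critical pair of level $i$ has $c(u,v)\ge1/L_i-2/L_i^2\ge1/(2L_i)$. So (i) follows from~\eqref{eq:estimate}.

For (ii), let $i$ be the level of $(u,v)$. If $i\ge j$, use~\eqref{eq:estimate}. If $i<j$, the level-$i$ cells of $u$ and $v$ have active children, so neither is crowded. Then $(u,v)$ is not critical, and (i) applies.

For (iii), select a maximal family of crowded level-$j$ cells whose representatives are pairwise more than $2/L_j$ apart. No cell is close to two of them. Hence the family has at most $3mL_j^2/(m/L_j^7)=3L_j^9\le r_j^{-10}$ members. Each vertex of a critical pair lies in a cell that is close to a crowded cell, possibly itself. It is therefore within cost $1/L_j^2+1/L_j+2/L_j\le r_j/2$ of a selected representative. \qed
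\end{proof}

\begin{theorem}\label{thm:upper}
For every $k$, a $(1+\varepsilon)$-approximate solution to metric \kdoat on a tree with at most $\lambda$ leaves can be found deterministically with $O(n+C_\varepsilon(\lambda+k)^2)$ queries, where $C_\varepsilon=(1/\varepsilon)^{O(\log\log(1/\varepsilon))}$.
\end{theorem}
\begin{proof}
Choose $L_0=(1/\varepsilon)^{O(\log\log(1/\varepsilon))}$ large enough that Lemmas~\ref{lem:rewire} and~\ref{lem:estimates} apply, that $r_0$ and $\varphi(r_0)$ are at most $\varepsilon/10$, and that $\varphi(r_{j+1})\le\varphi(r_j)/2$ for all $j$. The number of queries is then as claimed.

Start from $T+S^*$ and $D_0=D^*\ge1$. For $j=0,1,\dots$, apply Lemma~\ref{lem:rewire} with $r=r_j$ and $D=D_j$, taking as $B$ the shortcuts of $S^*$ that are critical pairs of level $j$. These edges are untouched by the earlier applications, and they satisfy the hypothesis by Lemma~\ref{lem:estimates}(iii). The graph stays admissible, and its diameter is at most $D_{j+1}=(1+\varphi(r_j))D_j$.

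We end with $T$ plus at most $k$ edges, and with diameter at most $e^{\varepsilon/5}D^*$. We claim that each added edge $f$ satisfies $\hat c(f)\le(1+r_0)w(f)$. For a surviving edge of $S^*$, this is Lemma~\ref{lem:estimates}(i). An edge created at step $j$ has both endvertices in active cells of level $j$ and has weight at least $c(f)+r_j$, so Lemma~\ref{lem:estimates}(ii) applies.

Discard loops, repeated edges, and copies of tree edges. What remains is a solution whose value under $\hat c$ is at most $(1+\varepsilon/10)e^{\varepsilon/5}D^*\le(1+\varepsilon)D^*$. The returned solution is at least as good under $\hat c$, and its true value is no larger because $c\le\hat c$. \qed
\end{proof}

\subsection{Linear-time algorithms}

For small $k$, a single level of cells suffices. The next proof uses the rounding scheme of~\cite{Bilo,BGLP}, with a number of representatives that does not depend on $n$.

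\begin{theorem}\label{thm:time}
Metric \kdoat can be $(1+\varepsilon)$-approximated in $O(n+kN^{2k+2})$ time, where $N=O(k(\lambda+k)/\varepsilon)$. For constant $\varepsilon$, this is $O(n)$ if $k\le\frac{\log n}{9\log\log n}$ and $\lambda=O(n^{1/(4k+4)})$.
\end{theorem}
\begin{proof}
Let $\delta=\varepsilon/(4k+2)$, and let $X$ consist of the $N$ representatives of the $\delta$-cells. Their distances in $T$ can be found in $O(n+N^2)$ time using lowest common ancestors~\cite{HT}. Try all sets of at most $k$ shortcuts within $X$, and return one that minimizes the largest distance between vertices of $X$. Inserting the shortcuts one at a time evaluates a set in $O(kN^2)$ time.

Moving an endvertex of a shortcut to its representative increases distances by at most $2\delta$. So some candidate has value at most $D^*+4k\delta$. Passing from $X$ to all vertices adds at most $2\delta$, for a total of $D^*+\varepsilon\le(1+\varepsilon)D^*$. Finally, in the stated range $N=O(k^2\lambda)$, and so $kN^{2k+2}\le n^{4/9+o(1)}\cdot n^{1/2}$. \qed
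\end{proof}

The range of $k$ cannot be extended much, even for paths.

\begin{theorem}\label{thm:eth}
For $\sigma<4/3$, it is $\mathsf{NP}$-hard to $\sigma$-approximate metric \kdoat on paths. Under ETH, this cannot be done in $2^{o(k)}n^{O(1)}$ time, nor in polynomial time for all $k\le f(n)$ if $f(n)=\omega(\log n)$.
\end{theorem}

With two shortcuts, on the other hand, the number of leaves plays no role.

\begin{theorem}\label{thm:two}
For $k=2$, metric \kdoat can be $(1+\varepsilon)$-approximated in $2^{O(1/\varepsilon)}n$ time on every tree.
\end{theorem}

\appendix
\section{Omitted proofs}

\subsection{Proof of Theorem~\ref{thm:eth}}

Dominating Set on $N$-vertex graphs of bounded degree is $\mathsf{NP}$-hard and, under ETH, needs $2^{\Omega(N)}$ time. This follows from the sparsification lemma~\cite{IPZ} and the standard reduction from 3-SAT with boundedly many occurrences per variable.

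Given a large instance $(H_0,g_0)$, let $H$ consist of an isolated vertex $v_1$ and two copies of $H_0$, and put $g=2g_0+1$. List $V(H)$ as $v_1,\dots,v_N$ so that consecutive vertices lie in different components. Let $T$ be the path $y_1,x,y_2,v_1,\dots,v_N$, and let $k=2N+g=O(N)$. For $u,v\in V(H)$, set
\[
c(u,v)=2\min\{d_H(u,v),3\},\qquad c(x,v)=3,\qquad c(y_1,v)=c(y_2,v)=4 .
\]
The three pairs in $\{x,y_1,y_2\}$ cost $6$. These costs satisfy the triangle inequality.

Suppose that $H$ has a dominating set $W$ with $|W|\le g$; it contains $v_1$. Add $(y_1,y_2)$, join $x$ to all of $V(H)$, join $y_1$ and $y_2$ to all of $W$, and join each other vertex of $H$ to a neighbor in $W$. Since $(y_2,v_1)$ is already present, this takes $2N+|W|\le k$ shortcuts. The diameter is at most $6$.

Conversely, suppose that $\diam(T+S)<8$. We count four disjoint types of shortcuts.
\begin{itemize}
\item The pair $(y_1,y_2)$ must belong to $S$.
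\item If $d_H(u,v)\ge4$, then in $T+S$ either $u$ and $v$ are adjacent, or both are adjacent to $x$. As $H$ has bounded degree, a vertex of $H$ that is not adjacent to $x$ has at least two shortcuts of cost $6$ within $V(H)$. So at least $N$ shortcuts either join $x$ to $V(H)$, or have cost $6$ and lie within $V(H)$.
\item If the shortcuts of cost $2$ form $\kappa$ components on $V(H)$, there are at least $N-\kappa$ of them.
\item Let $W_i\subseteq V(H)$ be the set of neighbors of $y_i$ in $T+S$. Every vertex of $H$ is in $W_i$, or is joined to $W_i$ by a shortcut of cost $2$. So $W_1$ dominates $H$, and $|W_2|\ge\kappa$. This accounts for at least $|W_1|+\kappa-1$ shortcuts.
\end{itemize}
Hence $k\ge2N+|W_1|$, that is, $|W_1|\le g$. A ratio below $8/6$ therefore decides the instance, which proves the first two claims.

For the last claim, fix any $\beta>0$, and pad the path with zero-cost copies of $v_N$ to $n=\lceil2^{\beta N}\rceil$ vertices. Then $k\le f(n)$ for large $N$. A polynomial-time algorithm would solve Dominating Set in $2^{O(\beta N)}$ time, contradicting ETH for small $\beta$. \qed

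\subsection{Proof of Theorem~\ref{thm:two}}

We use the inequality $\diam(T)\le(3k+2)D^*$, proved in~\cite{BGLP}. Assume $\diam(T)>0$, and put $\delta=\varepsilon\,\diam(T)/96\le\varepsilon D^*/12$.

\paragraph*{A small set that determines the diameter.}
Root $T$, and measure depth by $d_T$. A \emph{piece} is a maximal connected set of vertices with the same value of $\lfloor\dep/\delta\rfloor$. Its \emph{top} is its highest vertex, and its \emph{reach} is the largest depth of a descendant of its top. The pieces form a tree of height $O(1/\varepsilon)$.

Keep the root piece. Recursively, keep the six children of largest reach of each kept piece, or all its children if there are fewer. Let $X$ contain, for each kept piece, its top and a deepest descendant of its top. Then $|X|=2^{O(1/\varepsilon)}$. We claim that, for every solution $S$ and $d=d_{T+S}$,
\begin{equation}\label{eq:core}
\diam(T+S)\le\max_{x,y\in X}d(x,y)+4\delta .
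\end{equation}
It suffices to find, for any $u$ and $v$, some $x\in X$ with $d(u,v)\le d(x,v)+2\delta$, and to apply this twice. If $u$ is in a kept piece, take the top of that piece. Otherwise, let $z$ be the top of the last kept piece above $u$. This piece has six kept children, and the subtree of one of them contains neither $v$ nor an endvertex of $S$. Let $x\in X$ be a deepest vertex of that subtree, and let $z'$ be the vertex from which the subtree hangs. Since $d_T(z,z')\le\delta$ and $x$ is at least as deep as $u$,
\[
d(x,v)=d_T(x,z')+d(z',v)\ge d_T(u,z)+d(z,v)-2\delta\ge d(u,v)-2\delta .
\]

\paragraph*{A normal form.}
Let $T'$ be the smallest subtree containing $X$, and let $\bar v$ be the first vertex of $T'$ on the path from $v$ to the root. We show that, without increasing any distance between vertices of $T'$, we can replace $S^*=\{(u,v),(u',v')\}$ by one of the following:
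\begin{enumerate}
\item[(a)] at most two shortcuts within $V(T')$;
\item[(b)] shortcuts $(s,y)$ and $(s,y')$, with $s\in V(T)$ and $y,y'\in V(T')$.
\end{enumerate}
An \emph{excursion} is a simple path of $T+S^*$, other than an edge of $T'$, that joins two distinct vertices of $T'$ and has no inner vertex in $T'$. Every excursion contains a shortcut, and it suffices to reroute the excursions. If none contains two shortcuts, then $(\bar u,\bar v)$ and $(\bar u',\bar v')$ work, by the triangle inequality. This also covers the case $|S^*|<2$.

Otherwise, name the vertices so that some excursion visits $v,u,u',v'$ in this order. Then $\bar u=\bar u'$ and $\bar v\ne\bar v'$. Let $s$ be the median of $u,u',\bar u$ in $T$. Every excursion either runs from $\bar v$ to $\bar v'$ and contains the tree path between $u$ and $u'$, or joins one of $\bar v,\bar v'$ to $\bar u$ and ends with the tree path from $u$ or $u'$ to $\bar u$. In the first case it visits $s$. In the second case it ends with the tree path from $s$ to $\bar u$. So $(s,\bar v)$ and $(s,\bar v')$ work.

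\paragraph*{The algorithm.}
The total cost of $T'$ is at most $|X|\diam(T)$. An Euler tour of $T'$ thus gives a set $Y$ of $O(|X|/\varepsilon)$ vertices such that every vertex of $T'$ is within $d_T$-distance $\delta$ of $Y$. Try all $O(|Y|^4+n|Y|^2)$ solutions of types (a) and (b), with $Y$ in place of $V(T')$. Return one that minimizes the largest distance within $X$. After linear-time preprocessing~\cite{HT}, each candidate is evaluated in $O(|X|^2)$ time.

Moving at most four endvertices to $Y$ increases distances by at most $8\delta$. By~\eqref{eq:core}, the returned solution has diameter at most $D^*+12\delta\le(1+\varepsilon)D^*$. \qed

\end{document}
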